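# Exact subleading entanglement of heterogeneous free fermion chains at Lifshitz points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the ground state entanglement entropy of a heterogeneous free fermion chain approaches its area-law limit when one or both parts sit at a Lifshitz point. Numerical work found the power laws $L^{-1/3}$, $L^{-5/6}$ and $L^{-11/6}$, and these fractions were conjectured to be exact. We prove that the true laws are $L^{-1/2}\log L$, $L^{-1}\log L$ and $L^{-2}\log L$. We obtain every amplitude in closed form, including that of an Ising/XX junction. We also show that the entropy between a conformal half and a Lifshitz half has no limit when $k_F/\pi$ is irrational.

## I. INTRODUCTION

The scaling of entanglement entropy (EE) distinguishes the phases of quantum chains. It is bounded in a gapped chain [1] and logarithmic in a conformal one [2]. When two conformal chains are joined, the coefficient of the logarithm depends on the transmission at the Fermi energy [3,4]. A chain whose Fermi energy lies at a band edge, a Lifshitz point, is gapless but contributes no logarithm [5].

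He [6] studied junctions of such chains numerically in two geometries. Structure I consists of two halves of length $L$. Structure II is a subsystem of length $L$ in an infinite environment. With a Lifshitz part present, the EE $S(L)$ was found to converge as $L^{-\gamma}$, with $\gamma\approx1/3$, $5/6$ or $11/6$. That paper conjectured that these fractions are exact and asked for an analytical solution. We know of no later derivation.

Here we solve the problem for every junction in which Ref. [6] found a fractional index. Our results are as follows.

1. The corrections have the form $L^{-\gamma}\log L$ with $\gamma=1/2,\ 1,\ 2$, so the conjecture is false. The amplitudes are explicit, and the error is $O(L^{-\gamma})$.
2. In each case the correction to the EE is $\gamma\log L$ times the correction to the particle number variance. This differs from the constant ratio $\pi^2/3$ between the leading terms in a Fermi gas [7].
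3. For a conformal/Lifshitz junction on structure I, $S(L)$ converges if and only if $k_F/\pi$ is rational.

The logarithm arises because transmission vanishes at a band edge and the entropy of a weak link is nonanalytic in its strength. That nonanalyticity is known from impurity problems [3,8]. The new step is to control it in the difference $S(L)-S(\infty)$ at arbitrary interface coupling.

Section II proves a general finite-size formula. Section III applies it to XX chains, and Section IV to Ising/XX chains.

## II. ENTANGLEMENT OF FREE FERMIONS

### A. Entropy from the interface Green function

Consider a bounded single-particle Hamiltonian
$$H=H_1\oplus H_2+W_1W_2^*+W_2W_1^*,\qquad W_j:\mathbb C^d\to\mathcal H_j .$$
Let $\Pi$ project onto $\mathcal H_1$, and put $P=1(H<0)$ and $Q=1-P$. The EE is $S=\operatorname{Tr}s(\Pi P\Pi)$, where $s(p)=-p\log p-(1-p)\log(1-p)$ [9].

The nonzero eigenvalues of $Y=Q\Pi P\Pi Q$ are $p(1-p)$, where $p$ runs over the eigenvalues of $\Pi P\Pi$ in $(0,1)$. The number variance is therefore $V=\operatorname{Tr}Y$, and
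$$S=\int_0^\infty F_w(Y)\,d\nu(w),\qquad F_w(Y)=\log\det(1+wY),\qquad d\nu=\frac{dw}{w\sqrt{w(w+4)}} .\tag{1}$$
This is the Klich–Levitov formula [10] in integral form [11]. To check it for one eigenvalue $y=p(1-p)$, set $w=4\sinh^2(u/2)$. The $y$-derivative of the integral is $\int_0^\infty du/(1-2y+2y\cosh u)=s'(p)/(1-2p)$, as required.

Let $W=(W_1,W_2)$, and define
$$M(dE)=W^*1(H\in dE)W,\qquad \mathcal G(z)=\int\frac{M(dE)}{E-z},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
For $x,y>0$ write $A(dx)=M(-dx)$ and $B(dy)=M(dy)$. Since $[H,\Pi]=WJW^*$, we have, as in Ref. [12],
$$Q\Pi P=\int_0^\infty e^{-\tau H}QWJW^*Pe^{\tau H}\,d\tau .$$
Up to its kernel, $Y$ is thus unitarily equivalent to the following operator on $L^2(B)$:
$$Y(A,B)=\int K_x\,A(dx)\,K_x^*,\qquad (K_z\xi)(y)=\frac{J\xi}{y+z}.\tag{2}$$
We use (1) and (2) to define $S$ and $V$ for any pair of positive matrix measures. Both are symmetric in $A$ and $B$. Both are unchanged by a *change of basis* $M\to U^*MU$ with $UJU^*=J$.

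With $G_j=W_j^*(H_j-z)^{-1}W_j$, the blocks of $\mathcal G$ are
$$\mathcal G_{11}=(1-uv)^{-1}u,\qquad \mathcal G_{12}=-\mathcal G_{11}v,\qquad \mathcal G_{22}=v+v\,\mathcal G_{11}v,\tag{3}$$
where $(u,v)=(G_1,G_2)$. For Hermitian $\Sigma$, the change of basis $U=\begin{pmatrix}1&\Sigma\\0&1\end{pmatrix}$ preserves this form, with
$$(u,v)\to\big((u^{-1}-\Sigma)^{-1},\ v-\Sigma\big).\tag{4}$$
It also adds a constant Hermitian matrix to $\mathcal G$. Such constants do not affect $M$, and we drop them. There is a mirror move with the roles of $u$ and $v$ exchanged.

### B. Low-energy perturbations

Fix $(a_1,a_2)=(0,\frac12)$ or $(\frac12,\frac12)$, and put
$$\kappa=a_1+a_2,\qquad q=\kappa+\tfrac14,\qquad D(r)=\operatorname{diag}(r^{a_1/2},r^{a_2/2}).$$
Let $\epsilon$ be a small energy. Constants implied by $\lesssim$ do not depend on $\epsilon$ or on the running variables.

Call a measure *regular* if it is supported in a fixed bounded interval and
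$$\operatorname{Tr}M_{jj}([-E,E])\lesssim E^{1+a_j}\quad\text{for all }E>0 .$$
For $|\arg z|\le\pi/4$ put $X_z=|z|^{1/2}K_zD(|z|)$. A *shell* is a set $r\le|z|<2r$ with $r\in2^{\mathbb Z}$.

**Lemma 1.** *Let $A_0,A_1,B$ be regular and $Y_i=Y(A_i,B)$. Suppose that*
$$\delta Y:=Y_1-Y_0=\int X_z\Lambda(z)X_{\bar z}^*\,dm(z),\qquad\|\Lambda\|\le1,$$
*where $m$ is a positive measure on the sector $|\arg z|\le\pi/4$ with shell masses $m_r\lesssim(1+r/\epsilon)^{-q}$. Then both entropies are finite, and*
$$S(A_1,B)-S(A_0,B)=\kappa\log(1/\epsilon)\operatorname{Tr}\delta Y+O(\epsilon^\kappa).$$

*Proof.* Regularity gives $\int_{y>E}\operatorname{Tr}B_{jj}(dy)/y^2\lesssim E^{a_j-1}$, and likewise for $A_i$. The matrix $J$ exchanges the two blocks, and a positive block matrix is at most twice its block diagonal. Summing over shells, we get for $r=|z|\le E$
$$\|X_z\|_2^2\lesssim r^\kappa,\qquad \|1_{y>E}X_z\|_2^2\lesssim r^\kappa(r/E)^{1/2},\qquad \operatorname{Tr}1_{y\le E}Y_i1_{y\le E}\lesssim E^\kappa .\tag{5}$$

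*Large $w$.* On a shell, $|z-2r|\le\frac45(2r)$. Expand $1/(y+z)$ about $z=2r$ and keep $n$ terms. This approximates $X_z$ within $O((4/5)^nr^{\kappa/2})$ by maps into a fixed subspace of dimension at most $2dn$. The eigenvalues of
$$Z_r=\tfrac12\int_{\rm shell}(X_zX_z^*+X_{\bar z}X_{\bar z}^*)\,dm$$
therefore decay geometrically from $O(m_rr^\kappa)$. Hence $F_w(Z_r)\lesssim(wm_rr^\kappa)^{3/4}$.

The function $F_w$ is monotone and subadditive on positive operators, and $\pm\delta Y\le\sum_rZ_r$. It follows that
$$|F_w(Y_1)-F_w(Y_0)|\le\sum_rF_w(Z_r)\lesssim(w\epsilon^\kappa)^{3/4}.\tag{6}$$
The same argument applied to (2) gives $F_w(Y_i)\lesssim\min(w,w^{3/4})$, so the entropies are finite.

*Small $w$.* Let $R=wY_0(1+wY_0)^{-1}$. By concavity,
$$F_w(Y_1)-F_w(Y_0)\le w\operatorname{Tr}\delta Y-w\operatorname{Tr}(R\,\delta Y).$$
Split $X_z$ at $y=E$. Use $R\le1$ on the upper part and $R\le wY_0$ on the lower part. By (5),
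$$\|R^{1/2}X_z\|_2^2\lesssim r^\kappa\big[(r/E)^{1/2}+wE^\kappa\big].$$
If $wr^\kappa\le1$, choose $E=r(wr^\kappa)^{-1/(2\kappa)}$. Otherwise use $R\le1$ throughout. In both cases
$$\|R^{1/2}X_z\|_2^2\lesssim r^\kappa(wr^\kappa)^{1/8}.$$
Since $9\kappa/8<q$, summing over shells gives $w|\operatorname{Tr}R\,\delta Y|\lesssim(w\epsilon^\kappa)^{9/8}$. Exchanging $Y_0$ and $Y_1$ gives the matching lower bound, so
$$|F_w(Y_1)-F_w(Y_0)-w\operatorname{Tr}\delta Y|\lesssim(w\epsilon^\kappa)^{9/8}.\tag{7}$$

Insert (7) in (1) for $w<\epsilon^{-\kappa}$, and (6) for larger $w$. Both errors integrate to $O(\epsilon^\kappa)$. Finally,
$$\int_0^{\epsilon^{-\kappa}}w\,d\nu=\kappa\log(1/\epsilon)+O(1),\qquad|\operatorname{Tr}\delta Y|\lesssim\epsilon^\kappa. \qquad∎$$

### C. The finite-size formula

We compare a finite system $M_L$ with an infinite one $M_\infty$, using Green functions on the four *rays* $\arg z=\pm\pi/4,\pm3\pi/4$. Write
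$$\|T\|_r=\|D(r)^{-1}TD(r)^{-1}\|,\qquad\varrho(z)=(1+|z|/\epsilon)^{-q}.$$
Let $\hat A,\hat B$ denote Laplace transforms. By (2),
$$V=\int_0^\infty\tau N(\tau)\,d\tau,\qquad N=\operatorname{Tr}[\hat AJ^*\hat BJ].$$

**Proposition 2.** *Assume the following.*

*(H1) $M_\infty$ is regular, and $M_L$ is regular after a change of basis that may depend on $L$.*

*(H2) On the rays, $\|\mathcal G_L-\mathcal G_\infty\|_{|z|+\epsilon}\lesssim\varrho(z)$.*

*(H3) Each system has a scaling form $\tilde{\mathcal G}=\operatorname{diag}(\tilde u,\tilde v)$. This is a Herglotz function of size $O(1+|z|)$ on the rays, with $\|\mathcal G-\tilde{\mathcal G}\|_\epsilon\lesssim\epsilon^{1/10}$ there for $|z|\le\epsilon^{9/10}$. The functions $\tilde N$ formed from its spectral measure obey*
$$\tau|\tilde N_L-\tilde N_\infty|\lesssim\epsilon^{1+\kappa}\min\{(\epsilon\tau)^{-3/4},(\epsilon\tau)^{-1-\kappa}\}.\tag{8}$$

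*Put $I=\int_0^\infty\tau(\tilde N_L-\tilde N_\infty)\,d\tau$. Then $V_L-V_\infty=I+O(\epsilon^{\kappa+1/80})$, and*
$$S_L-S_\infty=\kappa\log(1/\epsilon)\,I+O(\epsilon^\kappa).\tag{9}$$

*Proof.* We use the elementary bound
$$M_{jj}([-E,E])\lesssim E\operatorname{Im}\mathcal G_{jj}(Ee^{i\pi/4}).\tag{10}$$
Together with (H1) and (H2), it gives
$$\operatorname{Tr}M_{L,jj}([-E,E])\lesssim E(E+\epsilon)^{a_j}.\tag{11}$$

*Entropy.* Let $\mathcal E=S-\kappa\log(1/\epsilon)V$ and $\chi(x)=1-e^{-x/\epsilon}$. For each system, work in a basis where it is regular. Replace $A$ by $\chi A$, and then $B$ by $\chi B$. Lemma 1 applies to each step, with $m$ on the real axis and $m_r\lesssim e^{-r/\epsilon}$. So $\mathcal E$ changes by $O(\epsilon^\kappa)$.

Now return to the common basis. By (11), the measures $\chi A_L$ and $\chi B_L$ are regular there. Cauchy's formula along the boundary of the sector gives
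$$\int K_x\,\chi(x)(A_L-A_\infty)(dx)\,K_x^*=\frac1{2\pi i}\oint\chi(z)K_z(\mathcal G_L-\mathcal G_\infty)(-z)K_{\bar z}^*\,dz .$$
We have $|\chi(z)|\lesssim\min(1,|z|/\epsilon)$ and $\|T\|_r\le(1+\epsilon/r)^{1/2}\|T\|_{r+\epsilon}$. Thus (H2) supplies the hypothesis of Lemma 1, and we may replace $\chi A_L$ by $\chi A_\infty$. We then replace $\chi B_L$ by $\chi B_\infty$ in the same way. Altogether, $\mathcal E_L-\mathcal E_\infty=O(\epsilon^\kappa)$.

*Variance.* The transforms $\hat A,\hat B$ are contour integrals of $e^{-z\tau}\mathcal G(\mp z)$ along the same sector. For $\epsilon\tau\le1$, (H2) and $a_j-q>-1$ give
$$\|\hat A_L-\hat A_\infty\|_{1/\tau}\lesssim\tau^{-1}(\epsilon\tau)^q,$$
while (11) gives $\|\hat A\|_{1/\tau}\lesssim\tau^{-1}$. The same bounds hold for $\hat B$. Since $DJD=r^{\kappa/2}J$, we obtain $|N_L-N_\infty|\lesssim\tau^{-2-\kappa}(\epsilon\tau)^q$.

The function $N$ does not depend on the basis, so (H1) gives $N\lesssim\tau^{-2-\kappa}$ for all $\tau$. Thus $N_L-N_\infty$ also obeys (8). Times outside the window $\epsilon^{1/20}\le\epsilon\tau\le\epsilon^{-1/20}$ therefore contribute $O(\epsilon^{\kappa+1/80})$ to both $V_L-V_\infty$ and $I$.

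Inside the window, the part $|z|>\epsilon^{9/10}$ of the contour is exponentially small. By (H3), replacing $\mathcal G$ by $\tilde{\mathcal G}$ changes $\hat A$ and $\hat B$ by $O(\epsilon^{1/10}/\tau)$ in the norm $\|\cdot\|_\epsilon$. By (11), their own norms are $O(\epsilon^{-1/40}/\tau)$. The resulting error in $V$ is $O(\epsilon^{\kappa+3/40}\log(1/\epsilon))$. ∎

In applications we check the following conditions on the rays, for $|z|$ below a small fixed $r_0$. Here $(u_1,u_2)=(u,v)$.

- **(i)** $u_{j,\infty}=O(|z|^{a_j})$.
- **(ii)** $u_{j,L}-u_{j,\infty}=O((|z|+\epsilon)^{a_j}\varrho)$.
- **(iii)** $u_j-\tilde u_j=O(\epsilon^{a_j+1/10})$ for $|z|\le\epsilon^{9/10}$, in both systems.

Under (i) and (ii), $uv=O((|z|+\epsilon)^\kappa)$ is small. Equations (3) and (10) then give the regularity of $M_\infty$, the bound (H2) for $|z|\le r_0$, and the approximation in (H3). Likewise, $M_L$ is regular in any basis where its own $u,v$ satisfy (i).

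## III. ENTANGLEMENT OF THE HETEROGENEOUS XX CHAIN

### A. Hamiltonian and Green functions

Take
$$\mathsf H=\sum_i\big[-t_i(c_i^\dagger c_{i+1}+{\rm h.c.})+h_ic_i^\dagger c_i\big].$$
Part $j$ has hopping $t_j>0$ and potential $h_j$, and each interface bond has hopping $g>0$. Put $\alpha=g^2/(t_1t_2)$.

Part 2 has its band bottom at the Fermi energy, $h_2=2t_2$. The opposite edge follows by a particle-hole transformation. With the labels of Ref. [6], the cases are:

- **[a]** Part 1 is conformal, with $h_1=2t_1\cos k$ and $0<k<\pi$. It is the environment of structure II.
- **[b]** Part 1 is conformal and has length $L$, on either structure.
- **[c]** Part 1 has its band top at the Fermi energy, $h_1=-2t_1$. On structure II, part 2 is the subsystem.

Reflection symmetry splits structure II into two independent junctions, each with one bond. In all cases, write $z=h-t(\lambda+\lambda^{-1})$ with $|\lambda|<1$. The end-site Green function of a part is
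$$G(z)=\frac\lambda t\,\frac{1-\sigma\lambda^{2\ell-2}}{1-\sigma\lambda^{2\ell}} .\tag{12}$$
The parameters are:

- $\sigma=0$ for a semi-infinite part;
- $\sigma=1$ and $\ell=L+1$ on structure I;
- $\sigma=\pm1$ and $\ell=(L+1)/2$ for the two parity sectors of a subsystem.

We take $G_1=G$ for part 1 and $G_2=g^2G$ for part 2.

For $|z|\ge r_0$ on the rays, $|\lambda|\le\min(1-c,C/|z|)$. The finite and infinite $G_j^{-1}$ differ by $O(|\lambda|^{2\ell-3})$, and $\|\mathcal G\|\lesssim1/|z|$. The resolvent identity gives (H2) in this region, so only small $z$ remains.

*A Lifshitz part.* For $h=2t$ and $\lambda=e^{-\beta}$, equation (12) becomes
$$tG=\cosh\beta-\sinh\beta\,\Phi_\sigma(\beta\ell),\qquad\Phi_1=\coth,\quad\Phi_{-1}=\tanh,\quad\Phi_0=1 .$$
For small $z$ with $|\arg(-z)|\le3\pi/4$, we have $\beta=\sqrt{-z/t}\,(1+O(|z|))$ and $|\arg\beta|\le2\pi/5$. In that sector $x\Phi_\sigma(x)$ has bounded derivative and equals $x+O(e^{-c|x|})$. Therefore
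$$|G'|\lesssim|z|^{-1/2},\qquad|G-G^\infty|\lesssim\ell^{-1}e^{-c\ell\sqrt{|z|}},$$
$$G=t^{-1}-t^{-3/2}\sqrt{-z}\;\Phi_\sigma\big(\ell\sqrt{-z/t}\big)+O(|z|).\tag{13}$$
The measure of this scaling form has Laplace transform
$$T_{\pm1}(\tau;t)=\frac2\ell\sum_{n\ge0}p_n^2e^{-tp_n^2\tau},\qquad T_0(\tau;t)=\frac{(t\tau)^{-3/2}}{2\sqrt\pi}.$$
Here $p_n=\pi(n+n_\sigma)/\ell$, with $n_1=1$ and $n_{-1}=\frac12$. By Poisson summation, $T_\sigma-T_0$ is exponentially small in $\ell^2/\tau$. For $\operatorname{Re}x<3/2$ its Mellin transform is
$$\int_0^\infty\tau^{x-1}(T_\sigma-T_0)\,d\tau=\frac{2\Gamma(x)}{\ell\,t^x}\Big(\frac\pi\ell\Big)^{2-2x}\zeta(2x-2,n_\sigma),\tag{14}$$
where $\zeta(\cdot,\cdot)$ is the Hurwitz zeta function.

*A conformal part.* Apply (4) with $\Sigma=g^2/t_2$, and define
$$b=\frac{\alpha\sin k}{\pi(1-2\alpha\cos k+\alpha^2)},\qquad\rho=\frac{bt_2}{g^2},\qquad\omega(k)=\arg(1-\alpha e^{-ik}),\qquad\Delta=\frac{2\pi t_1\sin k}{\ell}.$$
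For small $z$ with $\operatorname{Im}z>0$, write $\lambda=e^{ik(z)}$. Then
$$u_\infty=\frac{\lambda}{t_1(1-\alpha\lambda)}=u_R+iu_I,$$
where $u_R,u_I$ are analytic at $0$ and real on the real axis, and $u_I(0)=\pi\rho$. For a finite part, (12) gives
$$u=u_R-u_I\cot\varphi,\qquad\varphi(z)=\ell k(z)+\omega(k(z))+\tfrac\pi4(1-\sigma).\tag{15}$$
The phase is increasing on the real axis, and
$$\varphi(z)=\varphi(0)+\pi z/\Delta+O(|z|+\ell|z|^2).$$

### B. Entanglement entropy: subleading decay pattern

Let $S_\infty$ be the EE of the junction of two semi-infinite parts. Put
$$c_0=\frac{2\pi t_1\sin k}{t_2},\qquad y=\sqrt{t_2/t_1},\qquad\Psi(y)=(y\partial_y)^2\log\eta(iy),$$
where $\eta$ is the Dedekind function. Define $\theta_L,\theta_L'\in(0,1]$ by
$$\pi\theta_L\equiv k(L+1)+\omega(k),\qquad\pi\theta_L'\equiv k(L+1)+2\omega(k)\pmod\pi .$$

**Theorem 3.** *In all three cases $S_\infty$ is finite, and the following hold.*

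*[a] On structure II,*
$$S(L)=2S_\infty-2b\,\frac{\log L}{L}+O(L^{-1}).$$

*[b] Fix $\theta_0>0$. Uniformly for $\theta_L\ge\theta_0$ and $\theta'_L\ge\theta_0$ respectively,*
$$S^{\rm I}(L)=S_\infty+\frac{b\sqrt{c_0}}4\,\zeta(\tfrac12,\theta_L)\frac{\log L}{\sqrt L}+O(L^{-1/2}),$$
$$S^{\rm II}(L)=2S_\infty+\frac{b\sqrt{c_0}}2\,\zeta(\tfrac12,\theta'_L)\frac{\log L}{\sqrt L}+O(L^{-1/2}).$$

*[c] On the two structures,*
$$S^{\rm I}(L)=S_\infty+\frac{2\alpha\Psi(y)}{(1+\alpha)^2}\frac{\log L}{L^2}+O(L^{-2}),$$
$$S^{\rm II}(L)=2S_\infty-\frac{\pi\alpha y}{3(1+\alpha)^2}\frac{\log L}{L^2}+O(L^{-2}).$$

*[c′] On structure I, move the band edges of [c] to $-m_1/L^2$ and $m_2/L^2$, with $m_j\ge0$ bounded. Let $S_\infty$ refer to these edges. Then*
$$S(L)-S_\infty=\mathcal F(m_1+m_2)\frac{\log L}{L^2}+O(L^{-2}),$$
*where, with $\Theta(x)=\sum_{n\ge1}n^2e^{-xn^2}$,*
$$\mathcal F(m)=\frac{8g^2}{(1+\alpha)^2}\int_0^\infty\tau e^{-m\tau/\pi^2}\Big[\Theta(t_1\tau)\Theta(t_2\tau)-\frac{\pi}{16(t_1t_2)^{3/2}\tau^3}\Big]d\tau .$$

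*Proof.* Finiteness of $S_\infty$ follows from Lemma 1 and condition (i), which is checked below.

**Case [a].** Take $(a_1,a_2)=(0,\frac12)$, $\epsilon=L^{-2}$ and $\Sigma=g^2/t_2$. Then $u=u_\infty$ in both systems. Its scaling form is $u_R(0)+i\pi\rho\operatorname{sgn}\operatorname{Im}z$, with measure $\rho\,dE$. Conditions (i)–(iii) follow from (13).

For (H1), use instead the finite-system value $\Sigma=G_2(0)$. Then $u$ remains bounded and $v=O(|z|^{1/2})$.

We have $\tilde N=\rho g^2T_\sigma/\tau$, which satisfies (8). Equation (14) at $x=1$ gives $I=(2b/\ell)\,\zeta(0,n_\sigma)$. This is $-b/\ell$ for $\sigma=1$ and $0$ for $\sigma=-1$. Since $\kappa\log(1/\epsilon)=\log L$, adding the two sectors in (9) proves [a].

**Case [b].** Take $(a_1,a_2)=(0,\frac12)$, $\epsilon=1/L$ and $\Sigma=g^2/t_2$. We may assume $\theta_0\le1/2$. Let $\vartheta\in[\theta_0,2]$ satisfy $\pi\vartheta\equiv\varphi(0)\pmod\pi$, and put
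$$\mu=-(\vartheta-\theta_0/2)\Delta .$$

An energy $E\in[-3\Delta,0)$ is in the spectrum exactly when $1/u(E)=v(E)$. In this range $-C\epsilon^{1/2}\le v<0$, so (15) forces
$$\varphi(E)\bmod\pi\in(0,C\epsilon^{1/2}).\tag{16}$$
Thus there is no spectrum within $\theta_0\Delta/4$ of $\mu$. If $\vartheta\le1$, there is none in $[\mu,0)$ either, and $P=1(H<\mu)$.

We compare the finite Hamiltonian $H-\mu$ with the unshifted infinite one. For $|z|\ge r_0$ the shift adds $O(\epsilon/|z|^2)$ to $\mathcal G_L$, which (H2) allows.

For small $z$ on the upper rays, $\varphi(z+\mu)$ stays a fixed distance from $\pi\mathbb Z$, and its imaginary part is at least $c|z|/\epsilon$. By (13) and (15),
$$|u_L(z+\mu)-u_\infty(z)|\lesssim e^{-c|z|/\epsilon}+\epsilon,\qquad|v_L(z+\mu)-v_\infty(z)|\lesssim\epsilon(|z|+\epsilon)^{-1/2}.$$
The lower rays follow by conjugation. This proves (ii), and (i) holds as in [a]. The gap around $\mu$ and (11) make $M_L$ regular.

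Condition (iii) holds with
$$\tilde u_L=u_R(0)-\pi\rho\cot\pi\Big(\vartheta+\frac{z+\mu}\Delta\Big),\qquad\tilde v_L=-g^2t_2^{-3/2}\sqrt{-z-\mu}.$$
The poles of $\tilde u_L$ on the negative axis are at $-(n+\vartheta)\Delta-\mu$, $n\ge0$, each with weight $\rho\Delta$. The factors $e^{\pm\mu\tau}$ cancel in $\tilde N_L$, so
$$\tau(\tilde N_L-\tilde N_\infty)=\frac{b}{2\sqrt{\pi t_2\tau}}\Big[\frac{\Delta e^{-\vartheta\Delta\tau}}{1-e^{-\Delta\tau}}-\frac1\tau\Big].$$
This satisfies (8). The standard integral for the Hurwitz function gives
$$I=\frac b2\sqrt{\Delta/t_2}\;\zeta(\tfrac12,\vartheta).\tag{17}$$

On structure I, take $\vartheta=\theta_L$ and use $\kappa\log(1/\epsilon)=\frac12\log L$. On structure II, the spacing $\Delta$ doubles and the sectors have $\vartheta=\theta_L'/2$ and $(\theta_L'+1)/2$. Apply the result to each sector, with $\theta_0/2$ in place of $\theta_0$. The identity
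$$\zeta(\tfrac12,\vartheta)+\zeta(\tfrac12,\vartheta+\tfrac12)=\sqrt2\,\zeta(\tfrac12,2\vartheta)$$
then proves [b].

**Cases [c] and [c′].** Take $(a_1,a_2)=(\frac12,\frac12)$ and $\epsilon=L^{-2}$. Estimates (13) hold for part 2 and, after reflecting the energy, for part 1. The arguments are shifted by $m_j/L^2$.

Apply (4) with $\Sigma=G_2^\infty(0)$, followed by the mirror move that makes $u_\infty(0)=0$. These moves are regular because $1-\Sigma G_1^\infty(0)=1+\alpha+O(L^{-1})$. In both systems they give
$$u=\frac{G_1-G_1^\infty(0)}{(1+\alpha)^2}+O(|z|+\epsilon),\qquad v=G_2-G_2^\infty(0)+O(|z|+\epsilon).$$
The exact $u$ and $v$ are uniformly Lipschitz functions of $G_1$ and $G_2$, so (13) gives (i)–(iii). Making the same moves with the finite-system values at $z=0$ gives (H1).

The scaling forms give
$$\tilde N=\frac{g^2}{(1+\alpha)^2}\,e^{-(m_1+m_2)\tau/L^2}\,T_{\sigma_1}(\tau;t_1)\,T_{\sigma_2}(\tau;t_2),$$
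which satisfies (8). Here $\kappa\log(1/\epsilon)=2\log L$. On structure I, $\sigma_1=\sigma_2=1$, and rescaling $\tau$ proves [c′].

To evaluate $\mathcal F(0)$, let
$$Z(x)=\sum_{j,n\ge1}(t_1j^2+t_2n^2)^{-x}.$$
Insert a factor $\tau^x$ in the integral defining $\mathcal F(0)$. The result is the analytic continuation of $\Gamma(x)\,\partial_{t_1}\partial_{t_2}Z(x)$.

Kronecker's limit formula [13] concerns the corresponding sum over $\mathbb Z^2\setminus\{0\}$. It states that at $x=0$ this sum has value $-1$ and derivative $\log(t_1/4\pi^2)-4\log\eta(iy)$. The mixed derivative removes the terms on the axes, so the integral equals
$$-\partial_{t_1}\partial_{t_2}\log\eta(iy)=\frac{\Psi(y)}{4t_1t_2}.$$
This proves [c] on structure I.

On structure II, $\sigma_1=0$. Equation (14) at $x=\frac12$ gives
$$I=\frac{\pi\alpha y\,\zeta(-1,n_\sigma)}{(1+\alpha)^2\ell^2}.$$
The zeta values are $-\frac1{12}$ and $\frac1{24}$, and adding the two sectors completes the proof. ∎

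The product formula for $\eta$ gives
$$\Psi(y)=-\frac{\pi y}{12}-\sum_{j,n\ge1}\frac{(x^2-x)e^{-x}}j\bigg|_{x=2\pi jny}.$$
This is negative for $y\ge1$, and hence for all $y$, because $\Psi(y)=\Psi(1/y)$. So the amplitudes in [a] and [c] never vanish.

Part [c′] also corrects the crossover scaling of Ref. [6]. With $\xi$ the correlation length and $L/\xi$ fixed, the correction is of order $\xi^{-2}\log\xi$, in place of a power with index $11/6$.

### C. Entanglement entropy: oscillation and resonances

The function $\zeta(\frac12,\theta)$ decreases from $+\infty$ to $\zeta(\frac12)<0$ on $(0,1]$. Branches of $S(L)$ in case [b] can therefore approach the limit from either side, and the leading amplitude vanishes at exactly one phase. Ref. [6] observed such sign changes and flat branches. It also reported convergence to a single limit. That statement needs a commensurate Fermi vector.

**Theorem 4.** *In case [b] on structure I, $S(L)$ converges if and only if $k/\pi$ is rational. If $k/\pi$ is irrational, infinitely many $L$ satisfy $2b\le L\theta_L\le4b+6$. Along these lengths*
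$$S(L)=S_\infty+s(p_L)+o(1),$$
*where $p_L$ is determined, through a root $x>0$, by*
$$\frac{x^2}{c_0}+b\,x\coth x=L\theta_L,\qquad\frac{p_L}{1-p_L}=\frac{bc_0}{2x}\,(x\coth x)'.\tag{18}$$
*In particular, $p_L$ stays in a compact subset of $(0,1)$.*

*Proof.* For rational $k/\pi$, the phase $\theta_L$ takes finitely many values in $(0,1]$, so Theorem 3 gives convergence. For irrational $k/\pi$, it gives $S(L)\to S_\infty$ along the infinitely many lengths with $\theta_L\ge1/2$.

Let $n$ be the denominator of a continued-fraction convergent of $k/\pi$. The phases $\theta_L$ with $n<L\le2n$ lie within $1/n$ of $n$ equally spaced points on the circle, one near each. For large $n$, one of them lies in $[2b/n,(2b+3)/n]$. This produces the required lengths.

For such $L$, use the proof of [b] with $\theta_0=1/2$ and $\vartheta=1+\theta_L$. The state $P'=1(H<\mu)$ has entropy $S_\infty+o(1)$. By (16), any further occupied level has energy $E=-t_2x^2/L^2$ with $x$ bounded. Equations (13) and (15) give
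$$-\frac{\rho L}u=L\theta_L-\frac{x^2}{c_0}+o(1),\qquad\rho Lv=-b\,x\coth x+o(1).$$
The derivatives converge too, by analyticity. Since $v-1/u$ is increasing in $E$, there is exactly one such level $\psi$. Its position solves the first equation of (18) up to $o(1)$.

The weights of $\psi$ on parts 2 and 1 have ratio $v'(E)/(-1/u)'(E)$. Its weight $p$ on part 2 is therefore $p_L+o(1)$.

Regularity of the shifted measure gives $|(W^*\psi)_j|^2\lesssim\epsilon^{1+a_j}$ in the basis used for [b]. Since $E-\mu\asymp\epsilon$, the identity $[H,\Pi]=WJW^*$ yields $\|P'\Pi\psi\|^2\lesssim\epsilon^{1/2}$. Put
$$C'=\Pi P'\Pi,\qquad e=\Pi\psi/\|\Pi\psi\|,\qquad C''=(1-ee^*)C'(1-ee^*).$$
Then $C'e\to0$, so $C'-C''$ has rank at most two and norm $o(1)$.

A perturbation of this kind changes an eigenvalue counting function by at most two pointwise, and by $o(1)$ in $L^1$. As $s'$ is integrable, it changes $\operatorname{Tr}s$ by $o(1)$. Using $\Pi P\Pi=C'+(1-p)ee^*$ and $C''e=0$, we conclude that
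$$S(L)=\operatorname{Tr}s(C'')+s(p)+o(1)=S_\infty+s(p_L)+o(1).\qquad∎$$

## IV. ENTANGLEMENT OF THE HETEROGENEOUS QUANTUM ISING/XX CHAIN

On structure I, replace part 1 by a critical Ising chain. Its fermionic form is
$$\mathsf H_1=\pm t_1\sum_{n=1}^Ld_n^\dagger d_n-\frac{t_1}2\sum_{n=1}^{L-1}(d_n^\dagger-d_n)(d_{n+1}^\dagger+d_{n+1}).$$
Couple it to the Lifshitz XX part by the XX bond $-g(d_L^\dagger c_1+{\rm h.c.})$.

**Theorem 5.** *If $1\mp\alpha\ne0$, then $S_\infty$ is finite and*
$$S(L)=S_\infty+\frac{\alpha\,\zeta(\frac12,\frac12)}{8(1\mp\alpha)^2}\sqrt{\frac{t_1}{\pi t_2}}\;\frac{\log L}{\sqrt L}+O(L^{-1/2}).$$

*Proof.* The Bogoliubov–de Gennes Hamiltonian has the form of Section II with $d=2$, and the EE is half of (1). Take $(a_1,a_2)=(0,\frac12)$ and $\epsilon=1/L$.

In the particle-hole basis, $G_2=g^2\operatorname{diag}(G(z),-G(-z))$, with $G$ as in (13). Apply (4) with $\Sigma=(g^2/t_2)\operatorname{diag}(1,-1)$. This changes the last on-site energy of the Ising chain to $t'=t_1(\pm1-\alpha)\neq0$.

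In Majorana variables, part 1 is a chain of $2L$ sites with hopping $t_1$, whose last bond is now $t'$. In the basis of the last two Majoranas, with suitable phases,
$$u^{-1}=\begin{pmatrix}-z&t'\\t'&-z-t_1^2G_e\end{pmatrix}.$$
Here $G_e$ is (12) with $h=0$, $t=t_1$, $\sigma=1$ and $\ell=2L-1$. Equation (15) with $\alpha=0$ and $k=\pi/2$ shows that, on the rays near zero,
$$G_e=t_1^{-1}\tan(\pi z/\Delta)+O(|z|+L|z|^2),\qquad\Delta=\frac{2\pi t_1}{2L-1}.$$
It also shows that $G_e$ is bounded there and differs from its infinite-chain value by $O(e^{-cL|z|})$. Inverting the matrix gives
$$u={\rm const}+\operatorname{diag}(t_1^2G_e/t'^2,\,0)+O(|z|).$$
Together with (13), this proves (i)–(iii), and (H2) for $|z|\ge r_0$ follows as in Section III A. Using the finite-system value of $\Sigma$ changes $t'$ by $O(1/L)$ and gives (H1).

The measure of $\tilde u_L$ sits on the last Majorana. It has atoms of weight $\rho\Delta$ at $\pm(n+\frac12)\Delta$, where $\rho=1/[\pi t_1(1\mp\alpha)^2]$. That Majorana has squared overlap $\frac12$ with each of the particle and hole components. The two signs of the energy thus each contribute half of (17), with $\vartheta=\frac12$ and $b$ replaced by $\rho g^2/t_2$. Multiplying $I$ by $\frac12\cdot\frac12\log L$ proves the theorem. ∎

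## V. SUMMARY AND DISCUSSION

The table compares the fits of Ref. [6] with the laws proved here.

| System | Fitted correction | Proved correction | Amplitude |
|---|---|---|---|
| Conformal/Lifshitz, I; conformal subsystem, II | $L^{-1/3}$ | $L^{-1/2}\log L$ | Theorem 3 [b] |
| Lifshitz subsystem in a conformal environment, II | $L^{-5/6}$ | $L^{-1}\log L$ | Theorem 3 [a] |
| Lifshitz/Lifshitz, I and II | $L^{-11/6}$ | $L^{-2}\log L$ | Theorem 3 [c] |
| Critical Ising/Lifshitz XX, I | $L^{-1/3}$ | $L^{-1/2}\log L$ | Theorem 5 |

Every fitted index lies $1/6$ below the true power. A function $L^{-\gamma}(\log L+{\rm const})$ has local index $\gamma-1/(\log L+{\rm const})$. The fits used $200\le L\le500$, where $1/\log L$ lies between $0.16$ and $0.19$. This plausibly explains the common offset, although we have not computed the constant that accompanies $\log L$.

The exact powers have a simple origin. The squared coupling between filled and empty states at energy $E$ scales as $E^\kappa$, and a finite length cuts it off at the level spacing $\epsilon$. The resulting change $\epsilon^\kappa$ in the number variance is carried by entanglement eigenvalues of that same size. Their entropy supplies the factor $\log\epsilon^{-\kappa}$.

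We have not treated the integer and exponential corrections that Ref. [6] found with a fixed gap, nor the exceptional coupling excluded in Theorem 5. Proposition 2 holds for any finite-rank interface that satisfies its hypotheses, which should allow extensions to longer-range and multiband chains. Interacting junctions remain open.

## References

[1] M. B. Hastings, J. Stat. Mech. P08024 (2007).

[2] P. Calabrese and J. Cardy, J. Phys. A **42**, 504005 (2009).

[3] V. Eisler and I. Peschel, Ann. Phys. (Berlin) **522**, 679 (2010).

[4] V. Eisler, M.-C. Chung and I. Peschel, J. Stat. Mech. P07011 (2015).

[5] M. Rodney, H. F. Song, S.-S. Lee, K. Le Hur and E. S. Sørensen, Phys. Rev. B **87**, 115132 (2013).

[6] Y. He, *Entanglement of heterogeneous free fermion chains*, arXiv:1612.04789.

[7] P. Calabrese, M. Mintchev and E. Vicari, Europhys. Lett. **98**, 20003 (2012).

[8] H. Saleur, P. Schmitteckert and R. Vasseur, Phys. Rev. B **88**, 085413 (2013); R. Vasseur, J. L. Jacobsen and H. Saleur, Phys. Rev. Lett. **112**, 106601 (2014).

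[9] I. Peschel, J. Phys. A **36**, L205 (2003).

[10] I. Klich and L. Levitov, Phys. Rev. Lett. **102**, 100502 (2009).

[11] N. R. Smith, P. Le Doussal, S. N. Majumdar and G. Schehr, arXiv:2008.01045.

[12] A. Pushnitski, Bull. London Math. Soc. **40**, 227 (2008).

[13] C. L. Siegel, *Advanced Analytic Number Theory* (Tata Institute, Bombay, 1980), Chap. 1.
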